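\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\orho}{\overline{\rho}}
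\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dotex}{\frac{d}{dt}}

\begin{document}

\title{Exact completely positive adiabatic elimination\\ for bipartite open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a finite-dimensional Lindblad equation in which a fast subsystem with a unique steady state is coupled, with strength $\epsilon$, to a slow one. Azouit, Chittaro, Sarlette and Rouchon conjectured that, at every order in $\epsilon$, the slow dynamics can be written with a Kraus embedding and a Lindblad generator. The Lindblad part is known to fail at fourth order. We prove that the Kraus part holds without any truncation, for every Lindbladian coupling, and that the reduced evolution is completely positive after a fixed delay. More precisely, there are encoding and decoding Kraus maps, analytic in $\epsilon$, which intertwine the full and reduced dynamics exactly. The exact reduced propagator is a Kraus map at all times $t\geq T$, with $T$ independent of $\epsilon$. In general the delay cannot be removed. It follows that the original conjecture holds at third order whenever the Zeno generator is Hamiltonian, which includes cascade coupling. Examples show that this order is optimal, and that dissipative perturbations can break the conjecture at third or even second order.
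\end{abstract}

\section{Introduction}

Many open quantum systems contain a component that relaxes much faster than the others. Adiabatic elimination removes this component and leaves an equation for the slow variables. In reservoir engineering, the reduced equation is the object being designed. One therefore wants it to describe a quantum system in its own right: its state should be a density operator, its evolution should be completely positive, and it should be related to the full system by physical operations.

Azouit, Chittaro, Sarlette and Rouchon \cite{ACSR} obtained a Lindblad equation at second order in the time-scale ratio $\epsilon$, for Hamiltonian coupling. They conjectured that, at every order, some parametrization of the slow manifold gives both a Kraus embedding and a Lindblad generator. A small example shows what can go wrong, and also what survives.

Let a qubit $A$ be depolarized at rate one. Depending on the state of $A$, a qubit $B$ suffers either $\sigma_x$ errors or $\sigma_y$ errors:
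\begin{equation}\label{eq:ex}
\dotex\rho=\tfrac{I}{2}\otimes\tr_A(\rho)-\rho+\epsilon\,\cD_{|0\rangle\langle0|\otimes\sigma_x}(\rho)+\epsilon\,\cD_{|1\rangle\langle1|\otimes\sigma_y}(\rho).
\end{equation}
On the slow manifold, the state of $B$ obeys exactly (Appendix \ref{app:ex})
\begin{equation}\label{eq:exred}
\dotex\rho_s=\tfrac{\epsilon}{2}\cD_{\sigma_x}(\rho_s)+\tfrac{\epsilon}{2}\cD_{\sigma_y}(\rho_s)-\tfrac{\mu}{2}\cD_{\sigma_z}(\rho_s),
\qquad \mu=\tfrac{\sqrt{1+4\epsilon^2}-1}{2}\approx\epsilon^2 .
\end{equation}
The negative rate reflects that a $\sigma_x$ error cannot be followed by a $\sigma_y$ error until $A$ has flipped. No change of parametrization turns \eqref{eq:exred} into a Lindblad equation. Yet its propagator is completely positive as soon as $\cosh(\epsilon t)\geq e^{\mu t}$, that is, after about two relaxation times of $A$, however small $\epsilon$ is.

We prove that this behavior is general. For any analytic Lindbladian perturbation, Theorem \ref{thm:main} gives an exact reduced model with a Kraus encoding, a Kraus decoding, and a propagator that is a Kraus map after a delay independent of $\epsilon$. No rank or genericity condition is needed. We also find the last order at which the original conjecture holds throughout each of three classes of models:
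\begin{center}
\begin{tabular}{lcc}
class of models & holds at order & can fail at order\\ \hline
Hamiltonian Zeno generator & 3 & 4\\
Hamiltonian coupling, dissipative $\epsilon\cL_B$ & 2 & 3\\
arbitrary Lindbladian coupling & 1 & 2
\end{tabular}
\end{center}

Earlier general results stop at low order. Second-order Lindblad forms are derived in \cite{Kessler,ACSR}, and Kraus embeddings valid up to second order in \cite{AzouitThesis,Forni}. A third-order Lindblad equation is obtained for atom-cavity systems in \cite{Giaccari}. An all-order Kraus embedding is constructed for a dispersively coupled pair of qubits in \cite{Sarlette}. Tokieda, Elouard, Sarlette and Rouchon \cite{Tokieda} refuted the Lindblad part of the conjecture at fourth order, for a qubit coupled to a thermal oscillator; see \cite{Burgarth} for a related obstruction. Our counterexamples use their spectral method. Recently, Grigoletto et al.\ \cite{Grigoletto} secured complete positivity by keeping the reduction maps unperturbed, at the price of first-order accuracy. Kitaev \cite{Kitaev}, and then Li, Lin and Ragone \cite{Li}, factorize almost idempotent channels through smaller quantum systems. They assume no perturbative structure, but their factorizations are approximate, whereas ours is exact. Finally, positivity after an initial transient is the idea behind the slippage of initial conditions \cite{Suarez}. The time at which a slipped propagator becomes completely positive is computed for the resonant level model in \cite{Bruch}. To our knowledge, no general exact result of this kind was available, either for the embedding or for the reduced semigroup.

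The proof has two steps. First, the slow part of the full propagator is completely positive up to an error that decays exponentially in time, and analyticity in $\epsilon$ forces exact positivity after a fixed time. Second, we choose the parametrization so that every error caused by entering or leaving the slow manifold also accumulates during the slow evolution, which eventually dominates it. This step adapts two ideas from probability: regeneration of Markov chains \cite{Nummelin}, and the weighted rescaling used for random walks with drift on nilpotent groups \cite{Benard}.

Section \ref{sec:main} states the theorem and constructs the maps. Sections \ref{sec:ham}, \ref{sec:casc} and \ref{sec:diss} treat Hamiltonian, cascade and dissipative interactions. The lemmas are proved in the appendices.

\paragraph{Notations:} All Hilbert spaces have finite dimension. We write $\Ad_X(\rho)=X\rho X^\dag$ and $\cD_X(\rho)=X\rho X^\dag-\frac12\{X^\dag X,\rho\}$, and $\cI$ is the identity super-operator. A Kraus map is a completely positive trace-preserving map. The Choi matrix of $\sum_a\Ad_{M_a}$ is $\sum_a|M_a\rangle\!\rangle\langle\!\langle M_a|$, where $|M\rangle\!\rangle$ is $M$ viewed as a Hilbert--Schmidt vector. A Hermiticity-preserving map is completely positive exactly when its Choi matrix is positive semidefinite. ``Analytic'' means given by a convergent power series in the real parameter $\epsilon$ near $0$.

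\section{Adiabatic elimination in bipartite systems}\label{sec:main}

On $\cH_A\otimes\cH_B$, with $d=\dim\cH_B$, consider
\begin{equation}\label{eq:model}
\dotex\rho=\cL(\rho),\qquad \cL=\cL_A+\epsilon\cL^{(1)}+\epsilon^2\cL^{(2)}+\cdots ,
\end{equation}
where
\begin{itemize}
\item $\cL$ is analytic and is a Lindbladian for every small $\epsilon\geq0$;
\item $\cL_A$ acts on $\cH_A$ only and drives every state of $A$ to one state $\orho_A$, which need not have full rank.
\end{itemize}
This covers all finite-dimensional models of \cite{ACSR}. Put $\cK_0(\rho_s)=\orho_A\otimes\rho_s$ and $\cP_0=\cK_0\tr_A$. Fix $\gamma>0$ strictly below the spectral gap of $\cL_A$.

Let $\cP$ be the spectral projector of $\cL$ onto the $d^2$ eigenvalues that tend to zero with $\epsilon$. By standard perturbation theory \cite{Kato}, $\cP$ is analytic and equals $\cP_0$ at $\epsilon=0$. It preserves trace and Hermiticity, and $\cP\cL=O(\epsilon)$. Cauchy's formula on a fixed contour around the other eigenvalues gives
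\begin{equation}\label{eq:fast}
\|e^{t\cL}-\cP e^{t\cL}\|\leq Ce^{-\gamma t}\qquad(t\geq0),
\end{equation}
with $C$ independent of small $\epsilon$. The range of $\cP$ is the slow manifold.

A \emph{gauge} is an analytic family $\cK=\cK_0+\epsilon\cK_1+\cdots$ of trace- and Hermiticity-preserving maps from the operators on $\cH_B$ onto the slow manifold. It determines the reduced generator through
\begin{equation}\label{eq:inv}
\cL\cK=\cK\cL_s,\qquad \cL_s=\epsilon\cL_1+\epsilon^2\cL_2+\cdots .
\end{equation}
The spectrum of $\cL_s$ and the Zeno generator $\cL_1=\tr_A\cL^{(1)}\cK_0$ are the same in all gauges. The conjecture of \cite{ACSR} \emph{holds at order $n$} if, in some gauge, $\cK$ is within $O(\epsilon^{n+1})$ of a Kraus map and $\cL_s$ is within $O(\epsilon^{n+1})$ of a Lindbladian.

Allowing truncated series does not change this definition. Indeed, if a trace- and Hermiticity-preserving polynomial $\cK'$ and a polynomial $\cL_s'$ solve \eqref{eq:inv} up to $O(\epsilon^{n+1})$, then $\cP\cK'=\cK'+O(\epsilon^{n+1})$ is a gauge, with generator $\cL_s'+O(\epsilon^{n+1})$.

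\subsection{Exact reduced model}

\begin{theorem}\label{thm:main}
For every model \eqref{eq:model}, there exist $T>0$, $\epsilon_0>0$, a gauge $\cK$ and an analytic family $\cR=\tr_A+O(\epsilon)$ such that, for all $0\leq\epsilon\leq\epsilon_0$:
\begin{enumerate}
\item[(i)] $\cK$ and $\cR$ are Kraus maps, with $\cL\cK=\cK\cL_s$ and $\cR\cL=\cL_s\cR$;
\item[(ii)] $\cK\cR=\cP e^{T\cL}$ and $\cR\cK=e^{T\cL_s}$;
\item[(iii)] $e^{t\cL_s}$ is a Kraus map for every $t\geq T$;
\item[(iv)] $\|e^{t\cL}-\cK e^{(t-T)\cL_s}\cR\|\leq Ce^{-\gamma t}$ for every $t\geq T$.
\end{enumerate}
\end{theorem}

For any initial state of the full system, $\rho_s(t)=\cR(\rho(t))$ is thus a density operator that solves $\dotex\rho_s=\cL_s(\rho_s)$ exactly. Conversely, $\cK$ maps every solution of the reduced equation to a solution of the full one. Decoding and then encoding amounts to waiting for a time $T$ and discarding the fast transient. Relations (i) and (ii) are a quantum version of the shift equivalence of nonnegative matrices \cite{Williams}.

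\subsection{Construction of the Kraus maps}

By Lemma \ref{lem:slow} in Appendix \ref{app:slow}, there is a fixed $\tau>0$ such that
\[
\Phi=\cP e^{\tau\cL}
\]
is a Kraus map for all small $\epsilon\geq0$. The gauge $\Phi\cK_0$ is therefore a Kraus map, which already proves the Kraus part of the conjecture at all orders. The rest of the theorem needs a finer choice.

Let $|0\rangle$ be a unit eigenvector of $\orho_A$ with eigenvalue $p>0$. Put $W_0=|0\rangle\otimes I$ and $E_0=W_0W_0^\dag$. From the Choi matrix $J$ of $\Phi$, define an analytic operator $N_0$ by
\begin{equation}\label{eq:N0}
|N_0\rangle\!\rangle=\frac{J|E_0\rangle\!\rangle}{\sqrt{\langle\!\langle E_0|J|E_0\rangle\!\rangle}} .
\end{equation}
The Cauchy--Schwarz inequality shows that $\Phi-\Ad_{N_0}$ is completely positive. At $\epsilon=0$, the map $\Phi=\cP_0$ has Kraus operators $\sqrt{p_i}\,|i\rangle\langle j|\otimes I$ in an eigenbasis of $\orho_A$. Hence $N_0=\sqrt p\,E_0+O(\epsilon)$.

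Let $E$ be the spectral projector of $N_0$ onto its $d$ eigenvalues near $\sqrt p$, and set
\[
W=EW_0\,(W_0^\dag E^\dag EW_0)^{-1/2},\qquad V=W^\dag E,\qquad G=p^{-1/2}\,VN_0W .
\]
These operators are analytic. The operator $W$ is an isometry, $VW=I$, $WV=E$ and $G=I+O(\epsilon)$. Since $N_0(I-E)=O(\epsilon)$, we have
\begin{equation}\label{eq:regen}
N_0W=\sqrt p\,WG,\qquad N_0^{\,j}=p^{j/2}\,WG^jV+O(\epsilon^j)\quad(j\geq1).
\end{equation}
So a long run of the Kraus operator $N_0$ sends the system through a $d$-dimensional space, up to an error of high order.

Now define
\[
\widehat\cK=\cP\Ad_W,\qquad \cZ=\Ad_V\widehat\cK=p\,\cI+O(\epsilon),\qquad \widehat\cR=\cZ^{-1}\Ad_V\cP .
\]
Then $\widehat\cK$ is a gauge, $\widehat\cR\widehat\cK=\cI$ and $\widehat\cK\widehat\cR=\cP$. Its generator $\cL_s=\widehat\cR\cL\widehat\cK$ satisfies $\widehat\cR\cL=\cL_s\widehat\cR$. With $\cF=e^{\tau\cL_s}$,
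\begin{equation}\label{eq:ZF}
\Ad_V\,\Phi^m\Ad_W=\cZ\cF^m\qquad(m\geq1).
\end{equation}
Thus $\cZ\cF^m$ is completely positive. The difficulty is to remove the slip factor $\cZ$. Lemma \ref{lem:key} in Appendix \ref{app:key} does this: for some fixed integer $m$, the map $\cF^m\cZ^{-1}$ is completely positive for all small $\epsilon\geq0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
With this $m$, take $T=(m+2)\tau$ and
\begin{equation}\label{eq:KR}
\cK=\widehat\cK\cF=\Phi\Ad_W,\qquad \cR=\cF^{m+1}\widehat\cR=(\cF^m\cZ^{-1})\Ad_V\Phi .
\end{equation}
The first expression for each map gives the intertwining relations and (ii). The second shows that both maps are completely positive. At $\epsilon=0$ they equal $\cK_0$ and $\tr_A$. The map $\cK$ preserves trace because $W$ is an isometry. So does $\cR$, because $\tr\cR(\rho)=\tr\cK\cR(\rho)=\tr\rho$. This proves (i). For $t\geq T$, the identity $e^{t\cL_s}=\cR e^{(t-T)\cL}\cK$ gives (iii). Finally, $\cK e^{(t-T)\cL_s}\cR=\cP e^{t\cL}$, so (iv) is \eqref{eq:fast}.
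\end{proof}

\section{Hamiltonian interaction}\label{sec:ham}

For $\cL=\cL_A-i\epsilon[H_{\rm int},\cdot\,]+\epsilon\cL_B$, the Zeno generator is
\[
\cL_1=-i\big[\tr_A\big((\orho_A\otimes I)H_{\rm int}\big),\cdot\,\big]+\cL_B .
\]
It is Hamiltonian when $\cL_B$ is. Adding any Lindbladian of order $\epsilon^2$ to $\cL$ does not affect this.

\subsection{Third order approximation}

\begin{corollary}\label{cor:third}
If the Zeno generator of \eqref{eq:model} is Hamiltonian, the conjecture holds at order $3$, with an embedding that is exactly a Kraus map.
\end{corollary}

\begin{proof}
Use the gauge of Theorem \ref{thm:main}. Put $\cA=T\epsilon\cL_1=O(\epsilon)$ and $\cB=T(\cL_s-\epsilon\cL_1)=O(\epsilon^2)$. Since $e^{-\cA/2}$ is a unitary channel, $\Theta=e^{-\cA/2}e^{T\cL_s}e^{-\cA/2}$ is a Kraus map, say $\Theta=\sum_a\Ad_{M_a}$. Duhamel's formula gives
\[
\Theta=\cI+\int_{-1/2}^{1/2}e^{s\cA}\cB e^{-s\cA}\,ds+O(\epsilon^4)=\cI+\cB+O(\epsilon^4),
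\]
because the term linear in $s$ integrates to zero. As $\Theta-\cI=\sum_a\cD_{M_a}$, we obtain
\begin{equation}\label{eq:third}
\cL_s=\epsilon\cL_1+\frac1T\sum_a\cD_{M_a}+O(\epsilon^4).\qedhere
\end{equation}
\end{proof}

If $\cL_B$ is dissipative, the conjecture still holds at order $2$ with an exact Kraus embedding. The gauges $\cP\cK_0$ and $\Phi\cK_0=\cP\cK_0e^{\tau\cL_s}$ have the same generator. Differentiating $\cP^2=\cP$ at $\epsilon=0$ gives
\begin{equation}\label{eq:slip}
\tr_A\cP\cK_0=\cI+\epsilon^2\cZ_2+O(\epsilon^3)
\end{equation}
for some $\cZ_2$. Hence $\cP\cK_0$ satisfies $\tr_A\cK_1=0$. This is the gauge in which \cite[Section 3]{ACSR} proves that $\cL_1$ and $\cL_2$ are Lindbladians.

\subsection{Example: a qubit in telegraph noise}\label{ssec:tel}

Neither order can be raised. Suppose $B$ is a qubit and the slow eigenvalues are $0,-\Gamma_x,-\Gamma_y,-\Gamma_z$, all real. By Lemma \ref{lem:qubit} in Appendix \ref{app:ex}, the distance from $\cL_s$ to the Lindbladians is, in every gauge, at least a constant times the excess of one rate over the sum of the other two.

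First let $A$ be a qubit depolarized at rate one, as in \eqref{eq:ex}, and let $s$ be its Pauli $z$ operator. Take
\begin{equation}\label{eq:ex3}
H_{\rm int}=\tfrac12\,s\otimes\sigma_z,\qquad \cL_B=\tfrac12\cD_{\sigma_x}.
\end{equation}
Then $\Gamma_y-\Gamma_x-\Gamma_z=2\epsilon^3+O(\epsilon^4)$, so the conjecture fails at order $3$.

Next let $A$ consist of two such qubits, depolarized independently, and take
\begin{equation}\label{eq:ex4}
H_{\rm int}=\tfrac12\,(s_1\otimes\sigma_x+s_2\otimes\sigma_y),\qquad \cL_B=0 .
\end{equation}
Then $\Gamma_z-\Gamma_x-\Gamma_y=3\epsilon^4+O(\epsilon^6)$, so the conjecture fails at order $4$. This is a finite-dimensional analogue of the example in \cite{Tokieda}. The rates are computed in Appendix \ref{app:ex}.

\section{Cascade interaction}\label{sec:casc}

Let an output channel $a$ of $A$ drive a channel $b$ of $B$. With $\cD_a$ included in $\cL_A$, the generator is
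\[
\cL(\rho)=\cL_A(\rho)+\epsilon\big(a[\rho,b^\dag]+[b,\rho]a^\dag\big)+\epsilon^2\big(\cD_b+\cL_B\big)(\rho).
\]
Its Zeno generator $\cL_1=[\tr(\orho_Aa^\dag)\,b-\tr(\orho_Aa)\,b^\dag,\cdot\,]$ is Hamiltonian. Corollary \ref{cor:third} therefore gives a third-order Lindblad equation, with no further condition.

In \cite[Section 4]{ACSR}, the second-order Lindblad form was conditional on a conjectured inequality, which we can now prove. Put $\bar a=a-\tr(a\orho_A)I$ and
\[
\alpha=\int_0^\infty\tr\big(a\,e^{t\cL_A}(\orho_A\bar a^\dag)\big)\,dt,\qquad
\beta=\int_0^\infty\tr\big(a^\dag e^{t\cL_A}(\orho_A\bar a^\dag)\big)\,dt .
\]
That paper shows that, when $\tr_A\cK_1=0$, the dissipative part of $\cL_2-\cL_B$ has the following coefficient matrix on the pair $(b,b^\dag)$:
\begin{equation}\label{eq:koss}
\begin{pmatrix}\alpha+\alpha^*+1&-2\beta\\-2\beta^*&\alpha+\alpha^*\end{pmatrix}.
\end{equation}

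\begin{corollary}
One always has $(\alpha+\alpha^*+1)(\alpha+\alpha^*)\geq4|\beta|^2$.
\end{corollary}

\begin{proof}
Work in the gauge $\cP\cK_0$ and fix $t\geq\tau$. By \eqref{eq:slip},
\[
\tr_A\big(\cP e^{t\cL}\big)\cK_0\,e^{-\epsilon t\cL_1}=\cI+\epsilon^2(\cZ_2+t\cL_2)+O(\epsilon^3).
\]
The left side is a Kraus map, and Lindbladians form a closed cone. Hence $\cZ_2+t\cL_2$ is a Lindbladian. Dividing by $t$ and letting $t\to\infty$ shows that $\cL_2$ is one too. Since $\alpha$ and $\beta$ depend only on $A$, we may take $B$ to be a qubit, $b=\sigma_-$ and $\cL_B=0$. Then $b$ and $b^\dag$ are traceless and linearly independent, so \eqref{eq:koss} is positive semidefinite.
\end{proof}

\section{Dissipative interaction}\label{sec:diss}

For a general model \eqref{eq:model}, Theorem \ref{thm:main} applies unchanged. It also recovers the conjecture at order $1$, since $\cL_s=(e^{T\cL_s}-\cI)/T+O(\epsilon^2)$.

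Example \eqref{eq:ex} shows that this order is optimal. Its rates are $\Gamma_x=\Gamma_y=\epsilon-\mu$ and $\Gamma_z=2\epsilon$, so
\[
\Gamma_z-\Gamma_x-\Gamma_y=2\mu=2\epsilon^2+O(\epsilon^4).
\]
The conjecture therefore fails at order $2$, already for two qubits.

The same example shows that the delay in Theorem \ref{thm:main} is necessary. If $e^{t\cL_s}$ is a Kraus map in some gauge, with $t>0$, then Lemma \ref{lem:qubit} gives $1+e^{-2\epsilon t}\geq2e^{-(\epsilon-\mu)t}$. Equivalently,
\[
e^{\mu t}\leq\cosh(\epsilon t)\leq e^{\epsilon^2t^2/2},
\]
so $t\geq2\mu/\epsilon^2$. This bound tends to $2$ as $\epsilon\to0$. Thus $T$ cannot in general be replaced by a delay that vanishes with $\epsilon$.

\section{Conclusion}

The slow dynamics of a finite-dimensional bipartite system always admits an exact description by Kraus maps on the slow Hilbert space. The only restriction is that the reduced propagator be used over time steps longer than a fixed delay. Compared with the slow time scale, which is at least of order $1/\epsilon$, this delay is negligible. A Lindblad generator would require positivity over arbitrarily short steps, and the table in the introduction gives the last order at which this can be guaranteed.

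The constants $T$ and $\epsilon_0$ depend on the model, and our proof gives no bound on them in terms of the gap and the dimensions. Finding such bounds, and treating infinite-dimensional fast subsystems, are left open.

\appendix

\section{Complete positivity of the slow propagator}\label{app:slow}

\begin{lemma}\label{lem:slow}
There is $\tau>0$ such that $\cP e^{t\cL}$ is a Kraus map for all $t\geq\tau$ and all small $\epsilon\geq0$, the range of $\epsilon$ being independent of $t$.
\end{lemma}

\begin{proof}
Since $\cP e^{t\cL}=e^{(t-\tau)\cL}\cP e^{\tau\cL}$, it suffices to treat one time $\tau$. Trace preservation is clear.

The family $\cA=\cP\cL/\epsilon$ is analytic. Let $J(\epsilon,s)$ be the Choi matrix of $\cP e^{s\cA}$. It is Hermitian and jointly analytic near $(0,0)$, and $J(\epsilon,\epsilon t)$ is the Choi matrix of $\cP e^{t\cL}$. Because $e^{t\cL}$ is completely positive, \eqref{eq:fast} shows that the eigenvalues of $J(\epsilon,\epsilon t)$ are at least $-C'e^{-\gamma t}$.

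Let $e_j(\epsilon,s)$ be the $j$th elementary symmetric function of the eigenvalues of $J(\epsilon,s)$. Up to sign it is a coefficient of the characteristic polynomial, so it is analytic. The eigenvalues are bounded near $(0,0)$, and any negative product of eigenvalues contains a negative one. Therefore
\begin{equation}\label{eq:ej}
e_j(\epsilon,\epsilon t)\geq-C''e^{-\gamma t}
\end{equation}
whenever $\epsilon\geq0$, $t\geq0$ and $(\epsilon,\epsilon t)$ is near $(0,0)$.

Suppose $e_j$ is not identically zero, and let $\nu$ be the lowest total degree in its Taylor series. Then
\begin{equation}\label{eq:hj}
e_j(\epsilon,\epsilon t)=\epsilon^\nu\Big(h_j(t)+O\big(\epsilon(1+t)^{\nu+1}\big)\Big)
\end{equation}
for a nonzero real polynomial $h_j$. Take $t=\frac{\nu+1}{\gamma}\log\frac1\epsilon$ and let $\epsilon\to0$. Equations \eqref{eq:ej} and \eqref{eq:hj} give $\liminf_{t\to\infty}h_j(t)\geq0$. So the leading coefficient of $h_j$ is positive.

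Choose $\tau>0$ beyond all real roots of the finitely many polynomials $h_j$. By \eqref{eq:hj}, every $e_j(\epsilon,\epsilon\tau)$ is nonnegative for small $\epsilon\geq0$. Thus $\det(xI+J(\epsilon,\epsilon\tau))>0$ for all $x>0$, and $J(\epsilon,\epsilon\tau)$ has no negative eigenvalue.
\end{proof}

\begin{remark}
This proof does not use the tensor structure. It applies to every analytic family of Lindbladians whose unperturbed semigroup converges as $t\to\infty$.
\end{remark}

\section{Complete positivity of the reduced propagator}\label{app:key}

The perturbation can produce Kraus operators of many different orders in $\epsilon$. We first encode their leading terms in a finite-dimensional algebra. We then show that the noise grows along every generator of this algebra. Finally, a rescaling shows that the accumulated noise dominates $\cZ^{-1}$.

\subsection{The algebra of reduced Kraus operators}

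Put $u=\sqrt\epsilon$. Let $\cO$ be the ring of convergent power series in the real variable $u$ with complex coefficients. It is a principal ideal domain whose nonzero ideals are the $u^j\cO$. Let $\fM$ be the algebra of $d\times d$ matrices over $\cO$.

By Rellich's theorem \cite[Section II.6]{Kato}, the Choi matrix of $\Phi-\Ad_{N_0}$ has analytic eigenvalues and an analytic orthonormal eigenbasis. Its eigenvalues are nonnegative for $\epsilon\geq0$, so their square roots belong to $\cO$. Hence $\Phi=\sum_{a\geq0}\Ad_{N_a}$ for finitely many matrices $N_a$ over $\cO$, the first being \eqref{eq:N0}. At $u=0$ they are Kraus operators of $\cP_0$, so they act trivially on $\cH_B$.

For a word $\omega=a_1\cdots a_m$ of length $|\omega|=m\geq0$, define
\[
B(\omega)=G^{-m}\,VN_{a_1}\cdots N_{a_m}W\in\fM .
\]
At $u=0$ this is a scalar $f(\omega)I$. Put $\cG=\Ad_G$. Equation \eqref{eq:ZF}, and its value at $u=0$, give
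\begin{equation}\label{eq:words}
\sum_{|\omega|=m}\Ad_{B(\omega)}=\cG^{-m}\cZ\cF^m,\qquad \sum_{|\omega|=m}|f(\omega)|^2=p\qquad(m\geq1).
\end{equation}
Let $\varphi(B)=G^{-1}BG$, and let $0^j$ be the word made of $j$ letters $0$. Equation \eqref{eq:regen} gives
\begin{align}
B(\omega0)&=\sqrt p\;\varphi(B(\omega)),\label{eq:shift}\\
B(\omega0^j\omega')&\equiv p^{j/2}\,\varphi^{\,j+|\omega'|}(B(\omega))\,B(\omega')\pmod{u^j\fM}.\label{eq:split}
\end{align}

Let $\fB\subset\fM$ be the $\cO$-span of all the $B(\omega)$. Let $\fS$ be the $\cO$-span of the maps $\rho\mapsto B\rho B'^\dag$ with $B,B'\in\fB$. On super-operators we write $\varphi(\cS)=\cG^{-1}\cS\cG$.

\begin{lemma}\label{lem:alg}
The modules $\fB$ and $\fS$ are unital algebras, and $\varphi$ is an automorphism of each. They contain the inverse of each of their elements that is invertible at $u=0$. There is an integer $k\geq1$ such that
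\begin{equation}\label{eq:AR}
\fB\cap u^k\fM\subset u\fB .
\end{equation}
Finally, $\cZ$ and $\cY=\cG^{-1}\cF$ belong to $\fS$.
\end{lemma}

\begin{proof}
By the Smith normal form, $\fB$ has a basis $B_i=u^{k_i}M_i$, where the $M_i$ form part of a basis of $\fM$. Any $k>\max_ik_i$ satisfies \eqref{eq:AR}. The same basis shows that
\begin{equation}\label{eq:krull}
\textstyle\bigcap_{j}\,(\fB+u^j\fM)=\fB .
\end{equation}

By the Cayley--Hamilton theorem, if a matrix over $\cO$ is invertible at $u=0$, its inverse is a polynomial in it with coefficients in $\cO$. This applies to $\varphi$ acting on $\fM$. Since \eqref{eq:shift} gives $\varphi(\fB)\subset\fB$, we get $\varphi(\fB)=\fB$. Then \eqref{eq:split} gives $\fB\,B(\omega')\subset\fB+u^j\fM$ for every $j$. By \eqref{eq:krull}, $\fB$ is closed under products, and it contains $B(\emptyset)=I$. The same properties follow for $\fS$. The statement on inverses is again Cayley--Hamilton.

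By \eqref{eq:words}, $\cS_m=\cG^{-m}\cZ\cF^m$ lies in $\fS$ for $m\geq1$, and it equals $p\,\cI$ at $u=0$. Hence $\cY=\varphi(\cS_1^{-1})\,\cS_2$ and $\cZ=\varphi^{-1}(\cS_1\cY^{-1})$ lie in $\fS$.
\end{proof}

The quotient $\fb=\fB/u\fB$ is a finite-dimensional complex algebra. Every $B\in\fB$ is a scalar $\chi(B)I$ at $u=0$, which defines a character $\chi$ of $\fb$. Put $\fn=\ker\chi$. Then $\fb=\mathbb C1\oplus\fn$, and $\fn^k=0$ by \eqref{eq:AR}.

The $B_i$ are linearly independent over the fraction field of $\cO$. So each $\cS\in\fS$ can be written uniquely as
\[
\cS(\rho)=\sum_{i,j}c_{ij}(u)\,B_i\rho B_j^\dag ,\qquad c_{ij}\in\cO .
\]
Define $[\cS]=\sum_{i,j}c_{ij}(0)\,B_i\otimes\overline{B_j}\in\fb\otimes\overline\fb$, where the bar denotes the complex conjugate algebra. The map $\cS\mapsto[\cS]$ is an algebra homomorphism. We call a tensor Hermitian, or positive definite, when its coefficient matrix is. If $\cS$ preserves Hermiticity, then $(c_{ij}(u))$ is Hermitian, and by continuity
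\begin{equation}\label{eq:crit}
[\cS]\text{ positive definite}\ \Longrightarrow\ \cS\text{ completely positive for small }u\geq0 .
\end{equation}

\subsection{Positivity of the noise on the generators}

Since $\cY$ preserves Hermiticity and equals $\cI$ at $u=0$,
\[
[\cY]=1\otimes1+y\otimes1+1\otimes\overline y+Y',\qquad y\in\fn,\quad Y'\in\fn\otimes\overline\fn .
\]
We absorb the terms linear in $y$ into the drift $G$. Choose $c\in\fB$ with class $1+y$, and put $\widetilde G=Gc$. Then $\widetilde\cY=\Ad_{\widetilde G}^{-1}\cF=\Ad_c^{-1}\cY$ satisfies
\begin{equation}\label{eq:X}
[\widetilde\cY]=1\otimes1+X,\qquad X=(c^{-1}\otimes\overline c^{\,-1})(Y'-y\otimes\overline y)\in\fn\otimes\overline\fn ,
\end{equation}
and $X$ is Hermitian.

The automorphism $\widetilde\varphi(B)=\widetilde G^{-1}B\widetilde G=c^{-1}\varphi(B)c$ of $\fB$ is the identity modulo $u\fM$. By \eqref{eq:AR}, $(\widetilde\varphi-1)^k=0$ on $\fb$. So $\widetilde\varphi=e^\delta$ on $\fb$, for a nilpotent derivation $\delta$ with $\delta\fb=\delta\fn\subset\fn$.

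\begin{lemma}\label{lem:var}
If $v$ is a nonzero linear form on $\fb$ that vanishes on $1$ and on $\fn^2+\delta\fn$, then $x=(v\otimes\overline v)(X)$ is strictly positive.
\end{lemma}

\begin{proof}
The map $\pi=\chi+\theta v$ is a homomorphism from $\fb$ to $\mathbb C[\theta]/(\theta^2)$. It is invariant under $\widetilde\varphi$. Its target is commutative, so it is also invariant under $\varphi$. Write $\pi(\omega)=\pi(B(\omega))=f(\omega)+\theta g(\omega)$. By \eqref{eq:split} and \eqref{eq:AR},
\begin{equation}\label{eq:mult}
\pi(\omega0^k\omega')=p^{k/2}\,\pi(\omega)\,\pi(\omega').
\end{equation}

\emph{The number $x$ is a variance per step.} We have $\cG^{-m}\cZ\cF^m=\varphi^m(\cZ)\,\varphi^{m-1}(\cY)\cdots\varphi(\cY)\,\cY$. Applying $\pi\otimes\overline\pi$ to \eqref{eq:words} therefore gives, in $\mathbb C[\theta,\overline\theta]/(\theta^2,\overline\theta^2)$,
\[
\sum_{|\omega|=m}\pi(\omega)\overline{\pi(\omega)}=(\pi\otimes\overline\pi)[\cZ]\;\pi(c)^m\,\overline{\pi(c)}^{\,m}\,(1+x\,\theta\overline\theta)^m .
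\]
Take logarithms and compare the coefficients of $\theta\overline\theta$. Regard $f$ and $g$ as vectors in $\ell^2$ of the words of length $m$, where $\|f\|^2=p$. We get
\begin{equation}\label{eq:var}
\frac1p\operatorname{dist}(g,\mathbb Cf)^2=\frac{\|g\|^2}{p}-\frac{|\langle f,g\rangle|^2}{p^2}=mx+\text{const}.
\end{equation}
It remains to show that the left side is unbounded in $m$.

\emph{The variance grows.} The classes of the $B(\omega)$ span $\fb$, so $g(\omega_*)\neq0$ for some word $\omega_*$. Let $\ell$ be its length, and consider two blocks of length $n=\ell+2k$:
\[
w_0=0^k\,0^\ell\,0^k,\qquad w_1=0^k\,\omega_*\,0^k .
\]
By \eqref{eq:shift} and \eqref{eq:mult}, $\pi(w_0)=p^{n/2}$ and $\pi(w_1)=p^k\pi(\omega_*)$. Moreover, for all $\omega,\omega'$,
\begin{equation}\label{eq:block}
\pi(\omega w_i\omega')=\pi(w_i)\,\pi(\omega)\,\pi(\omega').
\end{equation}
The vectors $(f(w_0),f(w_1))$ and $(g(w_0),g(w_1))$ are linearly independent, because $f(w_0)\neq0$, $g(w_0)=0$ and $g(w_1)\neq0$. Choose a unit vector $(z_0,z_1)$ orthogonal to the first. Its scalar product $\zeta$ with the second is nonzero.

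Cut the words of length $rn$ into $r$ slots of length $n$. For $1\leq j\leq r$, define a vector $\psi_j$ by
\[
\psi_j(\omega w_i\omega')=z_i\,f(\omega)f(\omega')\qquad\text{when }|\omega|=(j-1)n,
\]
and set $\psi_j=0$ on words whose slot $j$ contains neither $w_0$ nor $w_1$. Equations \eqref{eq:words} and \eqref{eq:block} give
\[
\|\psi_j\|^2\geq p^2,\qquad \langle\psi_j,f\rangle=0,\qquad \langle\psi_j,g\rangle=\zeta\,\|\psi_j\|^2 .
\]
The $\psi_j$ are also mutually orthogonal. To see this, fix all letters outside slot $j$ and put $w_i$ in that slot. As functions of $i$, the vector $\psi_j$ is a multiple of $z_i$, while for $j'\neq j$ the vector $\psi_{j'}$ is a multiple of $f(w_i)$ by \eqref{eq:block}.

Bessel's inequality now gives $\operatorname{dist}(g,\mathbb Cf)^2\geq r\,|\zeta|^2p^2$ for $m=rn$. By \eqref{eq:var}, $x>0$.
\end{proof}

\subsection{Removing the slip factor}

\begin{lemma}\label{lem:key}
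There is an integer $m\geq1$ such that $\cF^m\cZ^{-1}$ is completely positive for all small $\epsilon\geq0$.
\end{lemma}

\begin{proof}
The map $\Ad_{\widetilde G}^{-m}\cF^m\cZ^{-1}$ preserves Hermiticity and belongs to $\fS$. By \eqref{eq:X}, its class is
\begin{equation}\label{eq:Qm}
Q_m=(1+X_{m-1})\cdots(1+X_1)(1+X_0)\,[\cZ^{-1}],\qquad X_j=\big(e^{j\delta}\otimes\overline{e^{j\delta}}\big)X .
\end{equation}
By \eqref{eq:crit}, it suffices to show that $Q_m$ is positive definite for some $m$.

\emph{A filtration.} Give the product $\delta^{k_1}(n_1)\cdots\delta^{k_r}(n_r)$, with $n_i\in\fn$, the weight $\sum_i(2k_i+1)$. Put $\ff_0=\fb$. For $q\geq1$, let $\ff_q$ be the span of the products of weight at least $q$. Then
\[
\ff_1=\fn,\qquad \ff_2=\fn^2+\delta\fn,\qquad \ff_q\ff_{q'}\subset\ff_{q+q'},\qquad \delta\ff_q\subset\ff_{q+2}.
\]
Since $\fn$ and $\delta$ are nilpotent, $\ff_q=0$ for large $q$. Choose complements $\ff_q=\fg_q\oplus\ff_{q+1}$ with $\fg_0=\mathbb C1$, so that $\fb=\bigoplus_q\fg_q$.

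By Lemma \ref{lem:var}, the component $X^{(1)}$ of $X$ in $\fg_1\otimes\overline{\fg_1}$ is positive definite. Hence $X^{(1)}=\sum_i\xi_i\otimes\overline{\xi_i}$ for some basis $(\xi_i)$ of $\fg_1$.

For $a\in\fg_q$ and $a'\in\fg_{q'}$, let $a*a'$ be the $\fg_{q+q'}$ component of $aa'$, and let $\delta_\infty a$ be the $\fg_{q+2}$ component of $\delta a$. Extend both operations linearly. A product of weight $q$ in which some $n_i$ lies in $\ff_2$ belongs to $\ff_{q+1}$. Therefore the elements
\begin{equation}\label{eq:span}
\delta_\infty^{k_1}(\xi_{i_1})*\cdots*\delta_\infty^{k_r}(\xi_{i_r}),\qquad r\geq0,
\end{equation}
span $\fb$, the empty product being $1$.

\emph{Rescaling.} Let $S_m$ act on $\fg_q$ as multiplication by $m^{-q/2}$. The inclusions above show that, as $m\to\infty$,
\begin{gather*}
a*_ma':=S_m(S_m^{-1}a\;S_m^{-1}a')\to a*a',\qquad \delta_m:=m\,S_m\delta S_m^{-1}\to\delta_\infty,\\
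m\,(S_m\otimes\overline{S_m})X\to X^{(1)},\qquad (S_m\otimes\overline{S_m})[\cZ^{-1}]\to p^{-1}\,1\otimes1 .
\end{gather*}
The last limit is what makes the slip factor negligible.

Expand the product \eqref{eq:Qm}. Since $\fn^k=0$, only terms with $r<k$ factors $X_j$ survive. Apply $S_m\otimes\overline{S_m}$ and use $S_me^{j\delta}S_m^{-1}=e^{(j/m)\delta_m}$. The terms with $r$ factors then form a Riemann sum over $m>j_1>\cdots>j_r\geq0$, with weight $m^{-r}$ and a uniformly convergent integrand. Consequently,
\[
(S_m\otimes\overline{S_m})Q_m\ \longrightarrow\ Q=\frac1p\sum_{0\leq r<k}\ \sum_{i_1,\dots,i_r}\ \int_{1>s_1>\cdots>s_r>0}\Xi_{i}(s)\otimes\overline{\Xi_{i}(s)}\;ds,
\]
where $\Xi_i(s)=(e^{s_1\delta_\infty}\xi_{i_1})*\cdots*(e^{s_r\delta_\infty}\xi_{i_r})$.

\emph{The limit is positive definite.} Clearly $Q\geq0$. Suppose a linear form $v$ satisfies $(v\otimes\overline v)(Q)=0$. Then each polynomial $s\mapsto v(\Xi_i(s))$ vanishes on an open simplex, hence identically. Its coefficients show that $v$ annihilates all the elements \eqref{eq:span}, so $v=0$.

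Thus $Q$ is positive definite. The Hermitian tensors $(S_m\otimes\overline{S_m})Q_m$, and hence the $Q_m$, are positive definite for all large $m$. Fixing one such $m$ completes the proof.
\end{proof}

\section{Computations for the examples}\label{app:ex}

The following lemma is a special case of the spectral constraints on qubit channels in \cite{Wolf}, which were applied to adiabatic elimination in \cite{Tokieda}. We include a short proof.

\begin{lemma}\label{lem:qubit}
Let $\cL_s$ be a Hermiticity-preserving, trace-annihilating map on a qubit, with real eigenvalues $0,-\Gamma_1,-\Gamma_2,-\Gamma_3$.
\begin{enumerate}
\item If $e^{t\cL_s}$ is a Kraus map, then $1+e^{-\Gamma_3t}\geq e^{-\Gamma_1t}+e^{-\Gamma_2t}$.
\item For every Lindbladian $\cL'$, one has $\Gamma_3-\Gamma_1-\Gamma_2\leq C\|\cL_s-\cL'\|$, where $C$ depends only on the choice of norm.
\end{enumerate}
\end{lemma}

\begin{proof}
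The linear part of the action of $\cL_s$ on Bloch vectors is a real $3\times3$ matrix. Let $n$ be a real unit eigenvector of it for $-\Gamma_3$. Define $\lambda(\cS)$ as the trace of the super-operator $\Ad_{n\cdot\sigma}\cS$.

Since $\lambda(\Ad_M)=|\tr(n\cdot\sigma\,M)|^2$, the form $\lambda$ is nonnegative on completely positive maps. As $\lambda(\cI)=0$, it is also nonnegative on Lindbladians. On Bloch vectors, $\Ad_{n\cdot\sigma}$ acts as $2nn^{\top}-I$. Hence
\[
\lambda(e^{t\cL_s})=1+e^{-\Gamma_3t}-e^{-\Gamma_1t}-e^{-\Gamma_2t},\qquad \lambda(\cL_s)=\Gamma_1+\Gamma_2-\Gamma_3 .
\]
Both claims follow, since the norm of $\lambda$ is bounded independently of $n$.
\end{proof}

We compute the rates with the adjoint $\cL^*$, omitting tensor signs. Depolarization gives $\cL_A^*(s)=-s$ and, for two fast qubits, $\cL_A^*(s_1s_2)=-2s_1s_2$. In each example we find three independent invariant subspaces, each carrying one eigenvalue that tends to zero. Together with the eigenvalue $0$ of the identity, these form the whole slow spectrum.

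\paragraph{Example \eqref{eq:ex}.} We have $\cL^*\sigma_z=-2\epsilon\sigma_z$ and
\[
\cL^*\sigma_x=-\epsilon\sigma_x+\epsilon\,s\sigma_x,\qquad \cL^*(s\sigma_x)=\epsilon\sigma_x-(1+\epsilon)\,s\sigma_x .
\]
The same equations hold for $\sigma_y$ with $s$ replaced by $-s$. The slow eigenvalue of each block is $-\epsilon+\mu$, with $\mu(1+\mu)=\epsilon^2$. The generator commutes with conjugation by the Pauli operators of $B$. The reduced equation for the partial trace is therefore diagonal in the Pauli basis, which gives \eqref{eq:exred}. Its propagator is a combination of Pauli conjugations. The only weight that can be negative is that of $\sigma_z$, namely $\frac12e^{-\epsilon t}(\cosh\epsilon t-e^{\mu t})$.

\paragraph{Example \eqref{eq:ex3}.} We have $\cL^*\sigma_z=-\epsilon\sigma_z$ and
\begin{align*}
\cL^*\sigma_x&=-\epsilon\,s\sigma_y,&\cL^*(s\sigma_y)&=\epsilon\sigma_x-(1+\epsilon)\,s\sigma_y,\\
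\cL^*\sigma_y&=-\epsilon\sigma_y+\epsilon\,s\sigma_x,&\cL^*(s\sigma_x)&=-\epsilon\sigma_y-s\sigma_x .
\end{align*}
Thus $\Gamma_x(1+\epsilon-\Gamma_x)=\epsilon^2$ and $(\Gamma_y-\epsilon)(1-\Gamma_y)=\epsilon^2$. Up to $O(\epsilon^4)$,
\[
\Gamma_x=\epsilon^2-\epsilon^3,\qquad \Gamma_y=\epsilon+\epsilon^2+\epsilon^3,\qquad \Gamma_z=\epsilon .
\]

\paragraph{Example \eqref{eq:ex4}.} With $D=s_1\sigma_y-s_2\sigma_x$, we have $\cL^*\sigma_z=\epsilon D$ and $\cL^*D=-D-2\epsilon\sigma_z$. Hence $\Gamma_z(1-\Gamma_z)=2\epsilon^2$. Moreover,
\begin{align*}
\cL^*\sigma_x&=\epsilon\,s_2\sigma_z,\\
\cL^*(s_2\sigma_z)&=-s_2\sigma_z+\epsilon\,(s_1s_2\sigma_y-\sigma_x),\\
\cL^*(s_1s_2\sigma_y)&=-2s_1s_2\sigma_y-\epsilon\,s_2\sigma_z .
\end{align*}
This gives $\Gamma_x\big(1-\Gamma_x+\epsilon^2/(2-\Gamma_x)\big)=\epsilon^2$. The span of $\sigma_y$, $s_1\sigma_z$ and $s_1s_2\sigma_x$ gives the same equation for $\Gamma_y$. Up to $O(\epsilon^6)$,
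\[
\Gamma_x=\Gamma_y=\epsilon^2+\tfrac12\epsilon^4,\qquad \Gamma_z=2\epsilon^2+4\epsilon^4 .
\]

\end{document}
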